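\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\pf}{\noindent{\bf Proof:}\ }
\newcommand{\eproof}{\hfill$\Box$\vspace{4mm}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Cay}{{\rm Cay}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[Strongly Regular Unions of Cyclotomic Classes]
{Classifying Strongly Regular Unions of Cyclotomic Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Class number, cyclotomy, Gauss sum, index 2 Gauss sum, strongly regular graph.}

\begin{abstract}
We determine all unions of cyclotomic classes that give a strongly regular graph in the index $2$ case, apart from graphs with conference, Latin square or negative Latin square parameters. There is no restriction on the union, the order of the classes or the degree of the field. We also prove that for every fixed index such graphs fall into finitely many parameter families.
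\end{abstract}

\maketitle

\section{Introduction}

A simple graph on $v$ vertices, neither complete nor empty, is a {\em strongly regular graph} srg$(v,k,\lambda,\mu)$ if it is $k$-regular and two distinct vertices have $\lambda$ or $\mu$ common neighbors according as they are adjacent or not. Equivalently, it is regular and its adjacency matrix has exactly two eigenvalues $r>s$ on the vectors with coordinate sum zero \cite{bh}.

Let $q=p^f$ with $p$ prime, let $\gamma$ be a primitive element of $\F_q$, and let $\psi$ be the canonical additive character. For $N\mid q-1$ put $C_i=\gamma^i\la\gamma^N\ra$. We study the Cayley graphs $\Cay(\F_q,D)$ with
\[D=-D=\bigcup_{i\in I}C_i,\qquad I\subset\Z/N\Z.\]
We always take $N$ as small as possible, so that $C_0=\{x\in\F_q^*: xD=D\}$. The {\em index} of $D$ is $\iota=[(\Z/N\Z)^*:\la p\ra]$. Replacing $N$ by a divisor cannot increase $\iota$, so this convention loses nothing.

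We call a strongly regular $\Cay(\F_q,D)$ {\em exceptional} if $(r-s)^2\ne q$. The other strongly regular graphs $\Cay(\F_q,D)$ are those with conference, Latin square or negative Latin square parameters. The complement of an exceptional graph is exceptional. So is its Delsarte {\em dual} $\Cay(\F_q,D^*)$, where $D^*=\{a\ne0:\psi(aD)=r\}$. Here are two exceptional graphs of index $2$.

\begin{example}{\em (De Lange \cite{del})}
For $q=2^{12}$ and $N=45$, the set $I=\{0,5,10\}$ gives an srg$(4096,273,20,18)$.
\end{example}

\begin{example}{\em (Hill \cite{hill}; see \cite{mwx})}
For $q=2^{12}$ and $N=35$, the set $I=\{0,7\}$ gives an srg$(4096,234,2,14)$.
\end{example}

Feng and Xiang \cite{fx} considered index $2$ with $f=\phi(N)/2$, with $N=p_1^m$ or $p_1^mp_2$, and with one particular set $I$ for each $N$. Their Corollaries 4.2 and 5.2 characterize strong regularity by a class number condition. They found twelve infinite families and asked whether these corollaries give more. Feng, Momihara and Xiang \cite{fmx} extended the construction to $N=p_1^mp_2^n$, and constructions of higher index appear in \cite{gxy,mom,wu}. For a {\em single} class, Schmidt and White \cite{sw} settled the index $2$ case under the generalized Riemann hypothesis. For prime $N$, Aubry and Langevin \cite{al} removed that hypothesis at the cost of one possible exception.

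We solve the problem for all $I$, $N$ and $f$. Write $\Z/N\Z=\prod\Z/\ell^{m}\Z$ by the Chinese remainder theorem. Call $I$ {\em standard} if $I=\prod I_\ell$, where each $I_\ell$ is a complete residue system modulo $\ell^{m-1}$. In row 12 below, we require instead that $I_5$ be a $2$-subset of $\Z/5\Z$.
\[
\begin{array}{|c|c|c|c|c||c|c|c|c|c|}\hline
\text{row}&p&N&u&\delta&\text{row}&p&N&u&\delta\\ \hline
1&2&7^m&1&1&7&5&499^m&1&3\\
2&3&11&1&1&8&2&3^m5^n&1&2\\
3&5&19^m&1&1&9&3&5^m7^n&1&2\\
4&17&67^m&1&1&10&3&17^m19^n&1&4\\
5&41&163^m&1&1&11&2&3\cdot7^n&1&2\\
6&3&107^m&1&3&12&2&5\cdot7^n&2&2\\ \hline
\end{array}
\]
Here $m,n\ge1$. Throughout, $R$ is the product of the odd primes dividing $N$.

\begin{thm}\label{main}
Let $(p,N)$ be in the table, let $f=\phi(N)/2$, and let $I$ be standard. Then $\Cay(\F_q,D)$ is strongly regular with $k=u(q-1)/R$ and $(r-s)^2=q/p^\delta$. Conversely, every exceptional $\Cay(\F_q,D)$ of index at most $2$ is of this form, up to complementation and duality.
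\end{thm}

The new part is the converse. Rows 1--10 are the families of \cite{fx,fmx} and the classical example with $N=11$. Rows 11 and 12 start from $\F_4^*\subset\F_{64}$ and from Hill's graph, and the passage to larger $n$ is of the kind studied in \cite{mom}. The converse uses, at one point, the zero-free half-plane for Dirichlet $L$-functions from the recent preprint \cite{oai}.

Our second result needs no hypothesis on the index and does not use \cite{oai}.

\begin{thm}\label{finite}
For each $\iota$, the triple $\big(p,\ (r-s)^2/q,\ k/(q-1)\big)$ takes only finitely many values on the exceptional graphs of index $\iota$.
\end{thm}

This triple and $q$ determine all the parameters of the graph. The idea behind both theorems is to cut $I$ along the cosets of a small subgroup. Each piece gives a point on a fixed hyperbola. These points also lie on a line parallel to an asymptote, so they coincide.

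\section{Gauss sums and class numbers}

For a character $\chi$ of $\F_q^*$ let $g(\chi)=\sum_{a\ne0}\chi(a)\psi(a)$. Let $\zeta_M=\exp(2\pi i/M)$, and let $\sigma_j$ be the automorphism $\zeta_M\mapsto\zeta_M^j$. We use the following facts from \cite{bew}.
\begin{enumerate}
\item[(G1)] $g(1)=-1$, and $|g(\chi)|^2=q$ for $\chi\ne1$.
\item[(G2)] If $\chi/\chi'$ has order a power of a prime $\ell$, then $g(\chi)\equiv g(\chi')$ modulo every prime above $\ell$.
\item[(G3)] If $\chi$ has order $M$ and is trivial on $\F_p^*$, then $g(\chi)\in\Z[\zeta_M]$ and $\sigma_jg(\chi)=g(\chi^j)$. For every $\chi$ we have $g(\chi^p)=g(\chi)$.
\item[(G4)] If $\chi$ is the lift of a character $\chi_0$ of $\F_{q_0}^*$, where $q=q_0^j$, then $-g(\chi)=(-g(\chi_0))^j$.
\end{enumerate}
We call $\chi\ne1$ {\em pure} if $g(\chi)/\sqrt q$ is a root of unity. By Kronecker's theorem this holds exactly when $g(\chi)/\sqrt q$ is a unit. Let $v_p$ be a valuation above $p$ with $v_p(p)=1$.

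\begin{thm}{\em (Stickelberger; see \cite[Ch.~11]{bew})}
For each divisor $M>1$ of $q-1$ there is a character $\chi$ of order $M$ such that $v_p(g(\chi^j))=\sum_{i=0}^{f-1}\{jp^i/M\}$ whenever $\gcd(j,M)=1$.
\end{thm}

Expanding the fractional part in Dirichlet characters gives
\begin{equation}\label{stick}
v_p(g(\chi^j))-\frac f2=\frac f{\phi(M)}\sum_\xi \bar\xi(j)\,B_{1,\xi}\prod_{\ell\mid M}(1-\xi(\ell)).
\end{equation}
Here $\xi$ runs over the odd primitive characters with $\xi(p)=1$ whose conductor $c_\xi$ divides $M$, and $|B_{1,\xi}|=\sqrt{c_\xi}\,|L(1,\xi)|/\pi$. In particular, if $-1\in\la p\ra$ modulo $N$, then all nontrivial characters of order dividing $N$ are pure.

Now let $\iota=2$, $-1\notin\la p\ra$ and $N\mid(q-1)/(p-1)$, and write $f=\nu\phi(N)/2$. The fixed field $K$ of $\sigma_p$ in $\Q(\zeta_N)$ is imaginary quadratic. Let $-d$ be its discriminant and $h$ its class number, and write $(p)=\fp\bar\fp$ in $K$. We will only need odd $d$. Put $h^*=h$ if $d>3$, and $h^*=1/3$ if $d=3$. Then (\ref{stick}) and the class number formula give the following part of the known evaluation of index $2$ Gauss sums \cite{yx}.

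\begin{corollary}\label{gauss}
Let $\chi$ have order $M>1$, where $M\mid N$. If $d\nmid M$, then $g(\chi)=\pm\sqrt q$. If $d\mid M$, then, after possibly exchanging $\fp$ and $\bar\fp$,
\[(g(\chi))=\fp^{(f+H_M)/2}\,\bar\fp^{(f-H_M)/2},\qquad
H_M=\nu h^*\frac{\phi(N)}{\phi(M)}\prod_{\ell\mid M}\Big(1-\Big(\frac{-d}{\ell}\Big)\Big).\]
\end{corollary}

If $\fp^j$ is principal and $j>0$, its generator is not rational, so $4p^j\ge d+1$. Also, ideals of norm less than $\sqrt d/2$ without a rational factor correspond to distinct reduced forms. Hence
\begin{equation}\label{forms}
h\ge 2j+3\quad\text{if $p^j<\sqrt d/2$ and another prime less than $\sqrt d/2$ splits in $K$.}
\end{equation}

\begin{thm}{\em (Watkins \cite{wat})}\label{watkins}
If $h\le100$, then $d\le2383747$. If $h\le20$, then $d\le58507$. For $h=1,\dots,14$, the largest value $d_h$ of $d$ is, respectively,
\begin{gather*}
163,\ 427,\ 907,\ 1555,\ 2683,\ 3763,\ 5923,\\
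6307,\ 10627,\ 13843,\ 15667,\ 17803,\ 20563,\ 30067.
\end{gather*}
\end{thm}

\begin{thm}{\em (OpenAI \cite[Theorem 1.1]{oai})}\label{qrh}
No Dirichlet $L$-function has a zero with real part greater than $7/8$.
\end{thm}

\begin{lemma}\label{classno}
Let $d>3$, and suppose that $d=4p^{\nu h}-b^2$, where $|b|<2p^a$ for an integer $a<\nu h/2$. Then $\nu=1$, $h\le13$ and $2p^h<d\le d_h$.
\end{lemma}

\pf We have $2p^{\nu h}<d<4p^h$. So $\nu=1$ and $d>2^{h+1}$. With $T=\sqrt d/2\pi$, Hecke's integral formula reads
\[T^\sigma\Gamma(\sigma)\zeta_K(\sigma)=\frac h{2\sigma(\sigma-1)}+\int_1^\infty(y^{\sigma-1}+y^{-\sigma})\sum_{\mathfrak a\ne0}\exp(-y\,{\rm N}\mathfrak a/T)\,dy.\]
Theorem~\ref{qrh} gives $\zeta_K(7/8)\le0$. Keeping only $\mathfrak a=(1)$ and $y\le T$, we obtain $h\ge(T^{7/8}-1)/11$. This exceeds $\log_2d$ when $d>2^{100}$. So $h\le100$, and Theorem~\ref{watkins} together with $d>2^{h+1}$ gives $h\le13$.
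\eproof

\section{Cyclotomic classes and cosets}

Let $\Cay(\F_q,D)$ be exceptional. It is not a conference graph, so $r$ and $s$ are integers. Galois conjugation then shows that $\F_p^*D=D$, so $N\mid(q-1)/(p-1)$. Put $t=r-s$. By Fourier inversion, the eigenvalues of the dual graph are integers differing by $q/t$. Thus $q/t^2=p^\delta$ for an integer $\delta\ne0$, and by duality we may assume that $\delta>0$.

Let $G=\F_q^*/C_0$, and let $X$ and $Y$ be the images in $G$ of $D^{-1}$ and $D^*$. We identify sets with their indicator functions. Evaluating $\sum_{a\ne0}\chi(a)\psi(aD)$ in two ways gives
\begin{equation}\label{basic}
\chi(Y)=\rho(\chi)\chi(X),\qquad \rho(\chi)=g(\chi)/t,\qquad|\rho(\chi)|^2=p^\delta,
\end{equation}
for every character $\chi\ne1$ of $G$. Let $\alpha=|X|/N=k/(q-1)$ and $\beta=|Y|/N$. Parseval's identity gives
\begin{equation}\label{conic}
\beta(1-\beta)=p^\delta\alpha(1-\alpha),
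\end{equation}
and summing the eigenvalues gives $\alpha+t\beta=-s$. Hence $\alpha=u/E$ and $\beta=u'/E$ in lowest terms, with the same $E\mid N$, and $tu'\equiv-u\pmod E$. By complementation we may assume that $\alpha<1/2$.

Call $\chi\ne1$ {\em active} if $\chi(X)\ne0$. Note that $X$ meets all cosets of a subgroup $B$ equally often exactly when no active character is trivial on $B$. In that case we say that $X$ is {\em balanced} on $B$. Given $B$, write $X_x=x^{-1}X\cap B$ and $Y_x=x^{-1}Y\cap B$.

\begin{lemma}\label{impure}
For every subgroup $B\ne1$ there is an active $\chi$, nontrivial on $B$, with $v_p(\rho(\chi))\le0$. Such a $\chi$ is not pure, and in Corollary~\ref{gauss} it has $H_M\ge\delta$.
\end{lemma}

\pf Otherwise Fourier inversion and $p\nmid N$ show that $p$ divides $Y(xy)-Y(x)$ for all $y\in B$. Then $B$ stabilizes $Y$, and hence $X$. This contradicts the minimality of $N$.
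\eproof

\begin{lemma}\label{blocks}
Let $X,Y$ be subsets of any finite cyclic group such that $\chi(Y)=\rho(\chi)\chi(X)$ and $|\rho(\chi)|^2=p^\delta>1$ for all $\chi\ne1$. Let $B$ be a subgroup.

{\rm (a)} If $\eta\ne1$ is a character of $B$ and $\rho$ has the same value $\rho_\eta$ on all active extensions of $\eta$, then $\eta(Y_x)=\rho_\eta\,\eta(X_x)$ for all $x$. Both sums vanish if $\eta$ has no active extension.

{\rm (b)} If $\rho(\chi)$ depends only on $\chi|_B$ for active $\chi$, then $X$ is balanced on $B$.
\end{lemma}

\pf Part (a) holds because $\eta(X_x)$ is the mean of $\bar\chi(x)\chi(X)$ over the extensions $\chi$ of $\eta$.

In (b), part (a) and Parseval's identity show that the densities $\alpha_x,\beta_x$ of $X_x,Y_x$ in $B$ satisfy (\ref{conic}). Suppose that some active character is trivial on $B$. The set of all such characters is closed under conjugation, so their common value $\rho$ is real. Moreover $\beta_x-\beta=\rho(\alpha_x-\alpha)$. Now (\ref{conic}) can be written as
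\[\big((2\beta_x-1)-\rho(2\alpha_x-1)\big)\big((2\beta_x-1)+\rho(2\alpha_x-1)\big)=1-\rho^2\ne0.\]
The first factor does not depend on $x$, so neither does the second. Hence $\alpha_x$ is constant.
\eproof

Whenever $\delta$ is even we put $Q=p^{\delta/2}$, $U=E-2u>0$ and $U'=E-2u'$. Then (\ref{conic}) becomes
\begin{equation}\label{factor}
(QU-U')(QU+U')=(Q^2-1)E^2.
\end{equation}

\begin{lemma}\label{even}
If $\delta$ is even, then $E\ge4Q^2-1$. If also $E$ is odd, then $E=E_+E_-$ with coprime factors, and $QU\mp U'=d_\pm E_\pm^2$ for positive integers $d_\pm$ with $d_+d_-=Q^2-1$. Moreover $E_\pm<2QE_\mp$ and $E_\pm^2\ge2Q$.
\end{lemma}

\pf The first claim follows from $Q^2(E-1)\le u'(E-u')\le E^2/4$. The two factors in (\ref{factor}) are positive. Their sum $2QU$ is less than $2QE$ and is prime to the odd part of $E$. This gives the factorization and $E_\pm<2QE_\mp$. Finally, $2QE_\pm^2>E\ge4Q^2-1$.
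\eproof

From here to the end of Section 7 we assume that $\iota\le2$. By Lemma~\ref{impure}, $\iota=2$ and $-1\notin\la p\ra$. For $z$ in a cyclotomic field, let $\|z\|^2$ be the mean of $|\sigma z|^2$ over all embeddings $\sigma$. If $z\ne0$ and an integer $j>0$ divides $z\bar z$, then $\|z\|^2\ge j$ by the inequality of the means. The next estimate is of a type familiar from the theory of difference sets.

\begin{lemma}\label{size}
Let $d$ be odd, and let $\chi$ have order $M$ with $d\mid M$. Put $e=N/M$, let $M_0$ be the product of the primes dividing $M$, and let $B$ be the subgroup of order $eM_0$. If $H_M\ge\delta$, then every $z=\chi(X_x)\in\Z[\zeta_{M_0}]$ is divisible by $\bar\fp^{(H_M-\delta)/2}$. If $\chi$ is active, then some $z$ is nonzero, and
\begin{equation}\label{bound}
p^{(H_M+\delta)/2}\le\|\rho(\chi)z\|^2\le\frac{e^2M_0^2}{4\phi(M_0)}.
\end{equation}
\end{lemma}

\pf The values of $\chi$ on coset representatives of $B$ are linearly independent over $\Q(\zeta_{M_0})$, and this field contains $\rho(\chi)$. So $z'=\chi(Y_x)$ equals $\rho(\chi)z$. Corollary~\ref{gauss} gives the divisibility of $z$, and shows that $p^{(H_M+\delta)/2}$ divides $z'\bar z'$. Finally, $z'=\sum_{i<M_0} (n_i-e/2)\zeta_{M_0}^i$ with $0\le n_i\le e$, so Parseval's identity gives the upper bound.
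\eproof

\begin{lemma}\label{standard}
Let $N$ be odd. Suppose that $X$ meets each coset of the subgroup of order $R$ once, and that every active character is trivial or faithful on each Sylow subgroup. Then $I$ is standard.
\end{lemma}

\pf This is clear if $N$ is a prime power. Otherwise $G=G_1\times G_2$ has two Sylow subgroups. Let $B_i\le G_i$ have prime order. An active character that is trivial on $B_2$ is trivial on $G_2$. So $|X\cap(x_1,x_2)B_2|$ depends only on $x_1$, and the projection $X_1$ of $X$ is a transversal of $B_1$ in $G_1$. The same holds for $X_2$, and counting gives $X=X_1\times X_2$.
\eproof

For odd $N$, the group $\la p\ra$ is cyclic and is the kernel of an odd quadratic character of conductor $d$. This leaves three cases:
\begin{enumerate}
\item $N=p_1^m$ and $d=p_1\equiv3\pmod4$;
\item $N=p_1^mp_2^n$, $d=p_1p_2\equiv3\pmod 4$, $\gcd(p_1-1,p_2-1)=2$, and $p$ is a primitive root modulo both primes;
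\item $N=p_1^mp_2^n$, $d=p_2\equiv3\pmod4$, $\gcd(\phi(p_1^m),\phi(p_2^n)/2)=1$, and $p$ is a primitive root modulo $p_1$.
\end{enumerate}
We treat them in Sections 4--6, and even $N$ in Section 7.

\section{The index 2 case with $N=p_1^m$}

\begin{thm}\label{case1}
In case {\rm(1)}, $(p,N)$ is in one of rows $1$--$7$, $\nu=1$, and $I$ is standard.
\end{thm}

\pf If $p_1=3$, then $p\equiv1\pmod3$, and $N\mid(q-1)/(p-1)$ gives $3\mid\nu$. Then (\ref{bound}) gives $7^{(e+1)/2}\le9e^2/8$, which is false. So $p_1\ge7$. Put $H=\nu h$, so that $H_M=eH$.

{\em Step 1: every active character is faithful.} Suppose that one has $e\ge p_1$. Since $p^H\ge(p_1+1)/4$, inequality (\ref{bound}) forces $p_1=e=7$ and $p^H=2$. Then $\delta=1$ by Lemma~\ref{impure}, and $X$ is balanced on the subgroup of order $49$. By (\ref{conic}), the number $\kappa$ of points in each coset is $4$ or $7$.

Lemma~\ref{size} gives $z=\sum n_i\zeta_7^i\ne0$ with $n_i\ge0$, $\sum n_i=\kappa$ and $\bar\fp^3\mid z$. Taking the trace of the real number $z\bar z$, we get $7\sum n_i^2\equiv\kappa^2\pmod{16}$. For $\kappa=7$ this forces all $n_i=1$, so $z=0$. For $\kappa=4$ it forces $z=4\zeta_7^i$, which $\bar\fp^3$ does not divide. Both are contradictions.

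{\em Step 2: the structure of one coset.} Now $X$ is balanced on the subgroup of order $p_1$, which we identify with $\Z/p_1\Z$. In this step and the next, we write $X,Y$ for $X_x,Y_x$; their sizes are $u,u'$. Let $S$ be convolution with the Legendre symbol. It is skew-symmetric, it kills constants, and $S^2X=u-p_1X$. Put
\[a=(H-\delta)/2\ge0,\qquad a'=H-a>a,\qquad A=2p^a,\qquad A'=2p^{a'}.\]
For faithful $\chi$ we have $\rho(\chi)=(b\pm c\sqrt{-p_1})/A$, where $b^2+p_1c^2=AA'$ and $p\nmid bc$. By Lemma~\ref{blocks}(a), $AY-bX-cSX$ is constant for a suitable sign of $c$.

By (\ref{conic}), $Y$ is not a function of $X$. So there are two points at which $X$ agrees and $Y$ does not. Since $SX\equiv u-X\pmod2$, this gives $2c\mid A$, so $c=\pm1$. Absorb this sign into $S$. Applying $S$ twice, we find integers $i,i'$ with
\begin{gather*}
SX=AY-bX-i,\qquad SY=bY-A'X+i',\\
u=bi+Ai',\qquad u'=bi'+A'i.
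\end{gather*}
The function $SX$ sums to zero over $X$ and over its complement $X^c$. So $Y$ has density $(i+b)/A$ in $X$ and $i/A$ in $X^c$. As $|X\cap Y|=(i+b)u/A$ is an integer, $A$ divides $bi(i+b)$. Since $p\nmid b$, one of these two densities is $0$, $1/2$ or $1$. In the same way, the density of $X$ in $Y$ or in $Y^c$ is $0$, $1/2$ or $1$.

Suppose that the four cells cut out by $X$ and $Y$ are all nonempty. Then three of them have the same size, so $\beta\in\{\alpha,1-\alpha\}$, contrary to (\ref{conic}). So a cell is empty. Both $Y$ and $Y^c$ are larger than $X$. Replacing $(Y,b,S)$ by $(Y^c,-b,-S)$ if necessary, we therefore have $X\subset Y$. Then $i'=0$ and $i=A-b$, so
\[|X|=b(A-b),\qquad |Y\setminus X|=(A-b)(A'-b),\qquad|Y^c|=b(A'-b).\]
Thus $0<b<A$. Lemma~\ref{classno} gives $\nu=1$, $h\le13$ and $2p^h<p_1\le d_h$. Also $h$ is odd, by genus theory.

{\em Step 3: $a=0$.} Modulo $p_1$, the function $SX$ is a polynomial of degree exactly $(p_1-1)/2$. It is constant on $Y\setminus X$ and on $Y^c$. So each of these sets has fewer than $p_1/2$ elements, which means that
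\begin{equation}\label{poly}
(A'-b)\,|2b-A|<b(A-b).
\end{equation}
Suppose that $a\ge1$. As $b$ is odd and prime to $p$, (\ref{poly}) gives $2p^{a'}<p^{2a}$, and $4p^{a'}<p^{2a}$ for odd $p$. If $p\ge5$, then $h\ge5$, contradicting $2p^h<d_h$. If $p=3$, then $h\ge7$, so $h=7$ and $p_1\ge4\cdot3^7-53^2>d_7$. Hence $p=2$ and $h\ge7$.

For $h=13$, the bound $p_1\le d_{13}$ requires $b\ge111$, which violates (\ref{poly}). For $h=7,9,11$ we have $h=2a+1$, and the solutions of (\ref{poly}) are as follows. The last line lists a prime that splits in $K$.
\[\begin{array}{c|cc|cc|ccccc}
h&7&7&9&9&11&11&11&11&11\\
b&7&9&15&17&29&31&33&35&37\\
2^{h+2}-b^2&463&431&1823&1759&7351&7231&7103&6967&6823\\
\text{prime}&&3&3&5&5&5&3&13&7
\end{array}\]
By (\ref{forms}) with $j=a$, only $p_1=463$ remains. Here $|X|=63$ and $a=3$.

For a nonzero square $j$ and a character $\eta\ne1$, the product $\eta(jX)\overline{\eta(X)}$ is divisible by $8$. Hence every number $\kappa=|jX\cap(X+y)|$ satisfies $463\kappa\equiv63^2\pmod 8$. So $\kappa\equiv7\pmod8$, and $(\kappa-7)(\kappa-15)\ge0$. The maps $x\mapsto jx-y$ act transitively on unordered pairs. So $\kappa$ has mean $63^2/463$, and $\kappa(\kappa-1)$ has mean $(63\cdot62)^2/(463\cdot462)$. It follows that $(\kappa-7)(\kappa-15)$ has mean less than $-3$, a contradiction.

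{\em Step 4: the list.} Now $b=u=1$ and $p_1=4p^h-1\le d_h$, and $I$ is standard by Lemma~\ref{standard}. If $p=2$, then its order $h+2$ modulo $p_1$ equals $(p_1-1)/2$, so $p_1=7$. For odd $p$ the candidates are
\[p_1=11,19,43,67,163\ \ (h=1),\qquad 107,499\ \ (h=3),\qquad 971\ \ (h=5).\]
We discard $971$ by (\ref{forms}), since $5$ splits. We discard $43$, since $11$ has order $7$ modulo $43$. For $p_1=11$ we must have $m=1$, since $3^5\equiv1\pmod{121}$.
\eproof

\section{The index 2 case with $N=p_1^mp_2^n$ and $d=p_1p_2$}

We will use the following observation here and in Section 7.

\begin{lemma}\label{lines}
Let $F$ be an integer function on $\Z/p_1\Z\times\Z/p_2\Z$ such that $p\mid\eta(F)$ for all faithful $\eta$. If $F$ is nonzero modulo $p$ at fewer than $p_1+p_2-2$ points, then $F$ modulo $p$ depends on only one coordinate.
\end{lemma}

\pf By Fourier inversion, $F\equiv F_1(x_1)+F_2(x_2)\pmod p$. Suppose that neither summand is constant. Two rows with different $F_1$ contain at least $p_2$ nonzero entries, and each of the other $p_1-2$ rows contains at least one.
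\eproof

\begin{thm}\label{case2}
In case {\rm(2)}, $(p,N)$ is in one of rows $8$--$10$, $\nu=1$, and $I$ is standard.
\end{thm}

\pf Here $f$ and $\delta$ are even, and so is $h$, by genus theory. Put $H=\nu h$ and $P=p^{H/2}$. By (G2), all nontrivial characters of $p_i$-power order have the same Gauss sum $\epsilon_i\sqrt q\equiv-1\pmod{p_i}$, where $\epsilon_i=\pm1$. Since $tu'\equiv-u\pmod E$, the $p_i$-part of $E$ divides $QU-\epsilon_iU'$. By Lemma~\ref{even} the two signs differ. Name the primes $p_+,p_-$ accordingly, so that $E_\pm$ is a nontrivial power of $p_\pm$.

For faithful $\chi$ we have $g(\chi)=\sqrt q\,(b\pm c\sqrt{-R})/2P$, where $b^2+Rc^2=4P^2$ and $p\nmid b$. By (G2) there are positive integers $c_\pm$ with
\begin{equation}\label{cpm}
2P-b=c_+p_-,\qquad2P+b=c_-p_+,\qquad c_+c_-=c^2.
\end{equation}
In particular, $p_1+p_2\le4P$.

{\em Step 1: reduction to the subgroup of order $R$.} Suppose that an active character is not pure and has $e>1$. Then $P^eQ\le e^2R^2/4\phi(R)$ by (\ref{bound}). If $3\nmid R$, then $e\ge5$, $P\ge3$ and $P^{e-2}Q<35e^2/24$, which is impossible. If $3\mid R$, then $R^2/4\phi(R)<9P/2$, so $P\in\{2,4\}$. Substituting back leaves
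\[(R,P,Q,e)=(39,4,2,3)\qquad\text{or}\qquad R=15,\ P=2,\ Q\le4,\ e\in\{3,5\}.\]

Let $G_i$ be the Sylow $p_i$-subgroup. Let $B_i\le G_i$ have order $p_i^2$ if such a character with $e=p_i$ exists, and order $p_i$ otherwise. Consider two active characters that agree on $B_1G_2$. If they are nontrivial on both $B_1$ and $G_2$, they are conjugate under some $\sigma_j$ with $j\equiv1\pmod R$. Otherwise both are pure, and their orders are powers of the same prime. In either case their Gauss sums agree. By Lemma~\ref{blocks}(b), $X$ is balanced on $B_1G_2$, and likewise on $G_1B_2$.

An active character that is trivial on $B=B_1B_2$ would have prime power order, so it would be trivial on one of these two subgroups. Hence $X$ is balanced on $B$. The same comparison of Gauss sums shows that Lemma~\ref{blocks}(a) applies to every $\eta\ne1$ on $B$.

We claim that $|B|=R$. Otherwise a direct check of (\ref{conic}) gives $Q=2$, with $\alpha=7/117$ if $R=39$ and $\alpha\in\{1/15,4/225\}$ if $R=15$. Let $z$ be a sum of $\kappa\in\{3,5,7\}$ roots of unity of order dividing $R$, with multiplicities $n_i$, and suppose that $\bar\fp\mid z$. Then $z$ is not congruent to a root of unity modulo $2$, so the multiplicities are not $(\kappa)$ or $(\kappa-1,1)$. Hence $\sum n_i^2\le3,13,29$, respectively. Evaluating Ramanujan sums gives
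\[\|z\|^2\le\sum n_i^2+\frac{\kappa^2-\sum n_i^2}{\phi(R)}<4,\ 16,\ 32,\quad\text{respectively.}\]
For $(R,e)=(15,3),(15,5),(39,3)$, the sums $z$ of Lemma~\ref{size} have $z\bar z$ divisible by $4,16,32$. They therefore vanish on cosets of size $45,75,117$ that contain $3,5,7$ points of $X$, respectively. This excludes $|B|=45,75,117$.

Let $|B|=225$, and fix one piece $X_x\subset B$. The characters of $B$ of order $15$ vanish on it. So the image of $X_x$ in the quotient $\Z/3\Z\times\Z/5\Z$ has multiplicities $F_1(x_1)+F_2(x_2)$, where $F_1,F_2$ take nonnegative integer values. Thus $|X_x|=5\sum F_1+3\sum F_2$. This cannot be $4$, so it is $15$, and $F_1=0$ or $F_2=0$.

Hence $X_x$ is balanced on one of the subgroups of orders $75$ and $45$. By the estimate above, the characters of $B$ of order $45$, respectively $75$, vanish on $X_x$. Now Lemma~\ref{blocks}(b) applies to $X_x,Y_x$ and the other of these two subgroups. So $X_x$ is balanced on both, and the characters of both orders vanish on it. This holds for every $x$, contrary to the choice of $B$.

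Thus $|B|=E=R$, and every active character is trivial or faithful on each $G_i$. From now on we write $X,Y$ for $X_x,Y_x\subset\Z/R\Z$.

{\em Step 2: $p_\pm=2P\pm b$.} Put $a=(H-\delta)/2$. Then $a\ge0$ by Lemma~\ref{impure}, and $P=p^aQ$. Let $S$ be convolution with the Jacobi symbol, and let $\Sigma_\pm$ be convolution with the subgroup of order $p_\pm$. Comparing character values gives, for a suitable sign of $c$,
\begin{equation}\label{rel}
2p^aY=bX+cSX+c_+\Sigma_-X-c_-\Sigma_+X+\text{constant}.
\end{equation}

Suppose that an odd prime $\ell$ divides $c_-$. Then $\ell\mid c$, $\ell\ne p$ and $b\equiv-2P\pmod\ell$. So $Y+QX$ is constant modulo $\ell$ on each coset of the subgroup of order $p_-$. Thus $X$ and $Y$ partition such a coset in the same way, and the numbers $\kappa,\kappa'$ of their points in it satisfy $\kappa'(p_--\kappa')=\kappa(p_--\kappa)$. But Parseval's identity gives $\sum\kappa'(p_--\kappa')=Q^2\sum\kappa(p_--\kappa)$, with sums over the cosets. So every $\kappa$ is $0$ or $p_-$, contrary to $\gcd(u,R)=1$. Similarly, $c_+$ has no odd prime factor.

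Suppose that $b$ is even. Then $p$ is odd, and $P^2=(b/2)^2+R(c/2)^2$ shows that $b/2$ is odd and $c/2$ is even. By (\ref{cpm}), $4\mid c_\pm$. Halving (\ref{rel}), we find that $Y-X$ is constant modulo $2$, contrary to (\ref{conic}). So $b$ is odd, and $c_+=c_-=1$.

{\em Step 3: the size of $X$.} Lemma~\ref{even} gives $d_+p_+^2+d_-p_-^2=2QU$. Here $U$ is odd and $p_+^2\equiv p_-^2\pmod{4Q}$, so $d_++d_-\equiv2Q\pmod{4Q}$. Together with $d_+d_-=Q^2-1$, this gives $d_+\equiv-d_-\equiv\pm1\pmod Q$. So $\{d_+,d_-\}$ is $\{Q-1,Q+1\}$ or $\{1,Q^2-1\}$. The second pair satisfies the congruence modulo $4Q$ only if $Q=2$, when it equals the first. Substituting, and writing $b$ for $|b|$ from now on, we get
\[u=b(2p^a-b),\qquad 0<b<2p^a\le2P/p.\]
By Lemma~\ref{classno}, $\nu=1$, $h\le12$ and $3p^h<R\le d_h$.

{\em Step 4: the list.} If $h=2$, then $a=0$ and $b=1$, so $2p-1$ and $2p+1$ are both prime. Hence $p\in\{2,3\}$, and we obtain rows 8 and 9. If $h\ge4$, then either $p=2$, or $p=3$ and $h\le6$.

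Let $p=3$. Since $3$ is a nonresidue modulo both primes, $b\equiv\pm1\pmod{12}$. For $h=4$ this gives $R=17\cdot19$. For $h=6$, the only pair of primes is $41,67$, and $3$ has order $8$ modulo $41$.

Let $p=2$. Both primes are $\pm3$ modulo $8$. They exceed $3$, their sum is prime to $3$, and they are not both $1$ modulo $3$. Hence $b\equiv\pm3\pmod{24}$ and $4\mid h$. The possible pairs are $5,11$ for $h=4$, none for $h=8$, and $107,149$ and $83,173$ for $h=12$. The last two are excluded by (\ref{forms}) with $j=5$, since $19$ and $5$, respectively, split.

Two cases with $a\ge1$ remain: $(p,R,u)=(2,55,3)$ and $(3,323,5)$. In both, $p$ divides $|\eta(X)|^2$ for all faithful $\eta$. The function $y\mapsto|X\cap(X+y)|$ is nonzero at no more than $u^2-u+1$ points, and it is prime to $p$ at $y=0$. By Lemma~\ref{lines}, it is nonzero on the whole subgroup of order $p_i$ for some $i$. Since $p_i-1>(u-1)(u-2)$, the set $X$ lies in one coset of that subgroup. As $p$ is inert in $\Q(\zeta_{p_i})$, it then divides $\eta(X)$. This is impossible for $0<u<p_i$.

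So $a=0$ and $u=1$, and the only further case is row 10. Lemma~\ref{standard} completes the proof.
\eproof

\section{The index 2 case with $N=p_1^mp_2^n$ and $d=p_2$}

\begin{thm}\label{case3}
In case {\rm(3)}, $(p,N)$ is in row $11$ or $12$, $\nu=1$, and $I$ is standard.
\end{thm}

\pf Again $f$ and $\delta$ are even. By Lemma~\ref{impure}, some character of order divisible by $p_1$ is not pure. So $p_1$ is inert in $K$, that is, a nonresidue modulo $p_2$. By Lemma~\ref{even} we have $p_2\mid E$, so there is an active character of some order $p_2^j$. For any such character put
\[e=p_1^mp_2^{n-j},\qquad e'=e(p_1-1)/2p_1,\qquad w=p^{\nu h^*}.\]
Then (\ref{bound}) reads
\begin{equation}\label{b3}
w^{e'}Q\le e^2p_2^2/4(p_2-1).
\end{equation}
If $p_2=3$, then $p\ge7$, $3^n\mid f$ and $p_1\equiv2\pmod3$, so $3\mid\nu$. Thus $w,Q\ge7$, and (\ref{b3}) fails, even with its right side multiplied by $4$. So $p_2\ge7$, $p_2\le4w-1$ and $w^{e'-1}Q\le49e^2/48$.

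Let $p_1=3$. Then $p_2\equiv1\pmod3$, so $m=1$. Lemma~\ref{even} gives $Q\le4$, so $p=2$, and it shows that the $p_2$-part of $E$ is less than $24$. Since $p_2\equiv7\pmod8$, we get $E=21$, $Q=2$ and $u=1$. Take $j$ minimal and put $y=7^{n-j}$. Then $X$ is balanced on the subgroup of order $21y$, with $y$ points in each coset. Lemma~\ref{size} gives $2^{\nu y-1}\le y^2$, so $y=\nu=1$.

Let $p_1\ge5$, and suppose first that $e\ge11$. Then $e'\ge5$ and $w^{e'-1}Q<6.4\,e'^2$, which forces $w=2$, $p_2=7$ and $e'<10$. So $e=p_1\le19$. But $11$ is a square modulo $7$, the primes $13$ and $19$ violate the gcd condition, and $2$ is not a primitive root modulo $17$. Hence $e\in\{5,7\}$. Thus $m=1$, only $j=n$ occurs, and $X$ is balanced on the subgroup of order $R$.

If $e=7$, then $p\ge3$ and $w^2Q\le50$, so $p=Q=3$ and $p_2=11$. By (\ref{conic}), $u=2$. Lemma~\ref{size} then gives a nonzero sum $z$ of two roots of unity with $9\mid z\bar z$, which is impossible.

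If $e=5$, then $wQ\le25$ and $p_2<10Q$. These conditions leave only $p=2$ and $p_2=7$, and (\ref{conic}) gives $Q=u=2$. Each $z$ in Lemma~\ref{size} is a sum of two $7$th roots of unity and is divisible by $\bar\fp^{2\nu-1}$. A sum of two distinct $7$th roots of unity is a unit. So $\nu=1$, and the two points of $X$ in a coset of size $35$ differ by an element of order $5$.

In both surviving cases, consider a character of order $N/e$, where now $e\ge7$ is a power of $7$ less than $7^n$. Each coset of the subgroup of order $7$ contains at most one point of $X$. So each $z$ in Lemma~\ref{size} is a sum of $ue$ roots of unity with multiplicities at most $e/7$. Hence
\[\|z\|^2\le\frac R{\phi(R)}\cdot\frac{ue^2}7<2^{e-1}.\]
Since $H_M=2e$, we have $2^{e-1}\mid z\bar z$, so the character is not active. Lemma~\ref{standard} now applies when $p_1=3$. When $p_1=5$, its proof gives $X=X_1\times X_2$ with $|X_1|=2$ and $X_2$ a transversal.
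\eproof

\section{The index 2 case with $N$ even}

\begin{thm}\label{case4}
There is no exceptional graph of index at most $2$ with $N$ even.
\end{thm}

\pf Here $p$ is odd. As $N\mid(q-1)/(p-1)$, both $f$ and $\delta$ are even, and $Q\ge3$. Since $\iota=2$, $N$ has one of the forms $2^j$, $2p_1^m$, $4p_1^m$, $2p_1^mp_2^n$.

Write $E=2^jE_+E_-$, where $E_\pm$ are odd and $E_\pm^2\mid QU\mp U'$. If $j\ge3$, then $E=2^j$ and $2QU\equiv4\pmod8$. So $2E^2$ divides a factor in (\ref{factor}), which gives $E<Q$, a contradiction. If $j\in\{1,2\}$, then $4$ divides both factors, so
\begin{equation}\label{ratio}
E_\pm<2^{j-1}QE_\mp.
\end{equation}
Together with Lemma~\ref{even}, this shows that $E_\pm>1$ in all cases. Hence $N=2p_1^mp_2^n$, and $N/2$ is as in case (2) or (3). By Lemma~\ref{impure}, some active character of even order is not pure. So $2$ is inert in $K$, and $d\equiv3\pmod8$.

{\em The case $d=p_2$.} We use the notation of Section 6. As before, $p_1$ is a nonresidue modulo $p_2$, and (\ref{b3}) holds with its right side multiplied by $4$. So $p_2\ge11$ and $w^{e'-1}Q\le121e^2/30$. If $p_1=3$, then $m=1$, and Lemma~\ref{even} and (\ref{ratio}) give $Q\le4$, although $p\ge5$. So $p_1\ge5$.

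The inequality fails for $e\ge13$. For $e=11$ it gives $w=3$, so $p_2=11=p_1$, which is absurd. For $e=5$ we have $p_2<10Q$ and $p_2<4w$, so $p_2^2<40wQ\le4000$. The congruence conditions leave $p_2=43$, and then $p\ge11$ contradicts $wQ\le100$.

For $e=7$ we have $w\le5$, and so $p_2=11$. Then $X$ is balanced on the subgroup of order $154$. By (\ref{conic}), $Q=3$ and each coset contains four points. Lemma~\ref{size} gives $z=\sum n_i\zeta_{11}^i$ with $\sum n_i=4$ and $9\mid z\bar z$. Taking traces, we get $9\mid11\sum n_i^2-16$, so $\sum n_i^2=8$. Then $z$ is twice a unit, a contradiction.

{\em The case $d=R$.} With $H$ and $P$ as in Section 5, we again have $p_1+p_2\le4P$. For an active character of even order that is not pure, (\ref{bound}) gives
\[P^{2e}Q\le e^2R^2/\phi(R)<7.5\,e^2P^2.\]
So $e=1$. Choose $z=\chi(X_x)\ne0$ as in Lemma~\ref{size}. Then $\theta=Qz\bar z/P^2$ is a totally positive algebraic integer, and the mean of its conjugates is at most $R^2/(\phi(R)P^2Q)$. Since
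\[\frac{R^2}{\phi(R)}=\prod_{i=1}^2\Big(p_i+1+\frac1{p_i-1}\Big)\le\Big(2P+\frac{11}8\Big)^2,\]
we get $Q=p\in\{3,5\}$.

We claim that $R<4p^2$. This is clear if $P=p$. Otherwise the mean is less than $3/2$. For $p=5$ this follows from the last display. For $p=3$ we have $P\ge9$, and the log-concavity of $y^2/(y-1)$ on $y\ge5$ gives $R^2/\phi(R)\le16P^4/(2P-1)^2$, which suffices.

By Siegel \cite{sie}, the only totally positive algebraic integer whose conjugates have mean less than $3/2$ is $1$. So $\theta=1$, and $z$ generates $\bar\fp^{H-1}$ in $\Z[\zeta_R]$. Then $\sigma_pz/z$ is a root of unity. As $\gcd(p-1,R)=1$, we can multiply $z$ by a root of unity so that $\sigma_pz=\pm z$, and then $z^2\in K$. Hence $\fp^{2H-2}$ is principal. So is $\fp^2$, and the claim follows.

An active character of even order is either faithful or pure. In the second case it has the same Gauss sum as the quadratic character, by (G2). So Lemma~\ref{blocks}(a) applies to all characters of even order of the subgroup of order $2R$. Let $\tau$ be the involution of $G$, and put $F(y)=X_x(y)-X_x(\tau y)$ on the subgroup of order $R$. By Parseval's identity, the corresponding function for $Y_x$ has $p^2$ times as many nonzero values as $F$. So $F$ has $\kappa\le R/p^2<4$ nonzero values. Also $\chi(F)\ne0$ and $p\mid|\chi(F)|^2$.

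If $p=5$, then $\kappa=3$ and $75\le R<100$, so $R=91$. But then $\|\chi(F)\|^2\le3\cdot91/72<5$. If $p=3$, then $R=35$. Here $\kappa=3$, since the nonzero numbers $1\pm\zeta_{35}^i$ are prime to $3$. The autocorrelation of $F$ modulo $3$ is even, vanishes at $0$, and is nonzero at no more than six points. It is not zero, since some difference of the three points occurs only once. By Lemma~\ref{lines} it depends on one coordinate, so it is nonzero at ten or more points. This is a contradiction.
\eproof

\section{The graphs in the table}

Theorems \ref{case1}, \ref{case2}, \ref{case3} and \ref{case4} prove the converse part of Theorem~\ref{main}. We now verify its first part.

Let $(p,N)$ be in the table, with $f=\phi(N)/2$ and $I$ standard. In each row $\iota=2$ and $\gcd(N,p-1)=1$, so the numbers $\psi(aD)$ are integers. In rows 1--10 we have $h=\delta$; see \cite{fx,fmx}. Define $X$ as in Section 3, and put $\alpha=u/R$ and $t=p^{(f-\delta)/2}$.

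An active character is trivial or faithful on each Sylow subgroup. By Corollary~\ref{gauss}, it is pure or has $H_M=\delta$, with one exception: in row 12 the characters of order $7^n$ have $H_M=4$. For these, $2\mid\chi(X)$. So $t$ always divides $g(\chi)\chi(X)$. Therefore the numbers
\[y_a=\frac{\psi(aD)+\alpha}t=\frac1{Nt}\sum_{\chi\ne1}g(\chi)\chi(X)\bar\chi(a)\qquad(a\in\F_q^*)\]
lie in $\frac1N\Z$. They satisfy $ty_a\equiv\alpha\pmod1$, and they have mean $0$ and mean square $p^\delta\alpha(1-\alpha)$.

Let $u'=(R-1)/2$ in rows 1--10, and let $u'=5,11$ in rows 11, 12. Then $u'(R-u')=p^\delta u(R-u)$. We claim that $tu'\equiv\pm u\pmod R$. For prime $R$ this follows from $t^2p^\delta\equiv1\pmod R$. In rows 8--12 we have $t\equiv2,-2,-2,4,-3\pmod R$, respectively, and the claim is immediate.

So all $y_a$ lie in $\beta+\Z$, where $\beta$ is one of $u'/R$ and $1-u'/R$. The nonnegative numbers $(y_a-\beta)(y_a-\beta+1)$ have mean $p^\delta\alpha(1-\alpha)-\beta(1-\beta)=0$. Hence $y_a$ takes exactly the two values $\beta$ and $\beta-1$. This completes the proof of Theorem~\ref{main}.

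\begin{corollary}
The condition of {\rm\cite[Corollary 4.2]{fx}} holds only for the six pairs $(p,p_1)$ found there and for $(3,11)$ with $m=1$. The condition of {\rm\cite[Corollary 5.2]{fx}} holds only for the six triples $(p,p_1,p_2)$ found there.
\end{corollary}

\pf The graphs given by those corollaries have $\alpha=1/R$ and $\delta=h>0$. So Theorems \ref{case1} and \ref{case2} apply.
\eproof

\section{The case of arbitrary index}

We now prove Theorem~\ref{finite}, with the notation of (\ref{basic}). It suffices to bound $p$, $\delta$ and $E$. All bounds and implied constants in this section depend only on $\iota$. Let $L$ be the fixed field of $\sigma_p$ in $\Q(\zeta_N)$. It has degree $\iota$ and contains all $g(\chi)$. The number $W$ of its roots of unity is bounded. So is the number $\omega$ of primes dividing $N$, because $\la p\ra$ is cyclic and $(\Z/N\Z)^*$ has $2$-rank at least $\omega-1$.

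\begin{lemma}\label{ratios}
The numbers $p$ and $\delta$ are bounded, and so is $N/M$ for the order $M$ of any active character that is not pure. For active $\chi$, the numbers $\rho(\chi)$ lie in a finite set depending only on $\iota$.
\end{lemma}

\pf Let $\chi$ be active and not pure, of order $M$. Such a character exists by Lemma~\ref{impure}. Consider the characters $\xi$ that contribute a nonzero term to (\ref{stick}). Let $c$ be the largest of their conductors, and let $L_0\subset L$ be the field they define. Its conductor $c_0$ is at most $c^\iota$.

By (\ref{stick}) and Kronecker's theorem, each element of ${\rm Gal}(L/L_0)$ multiplies $g(\chi)$ by a root of unity. So $g(\chi)^W\in L_0$. As $g(\chi)$ is a unit away from $p$, and $p\nmid N$, only primes dividing $Wc_0$ ramify in $\Q(g(\chi))$. This abelian field has bounded degree, so the exponents in its conductor $M_0$ are bounded. Thus $\log M_0\ll\log c$.

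Write $M=M_1M_2$, where $M_1$ has the same prime divisors as $M_0$ and $\gcd(M_0,M_2)=1$. Form a basis of $\Q(\zeta_M)$ over $\Q(\zeta_{M_0})$ as the product of the power basis of $\Q(\zeta_{M_1})$ over $\Q(\zeta_{M_0})$ and the power bases of the fields $\Q(\zeta_{\ell^i})$ with $\ell^i\,\|\,M_2$. Each coordinate function vanishes on all but at most $2^\omega M_0$ of the $M$th roots of unity, and it maps the rest to roots of unity. Taking a nonzero coordinate in (\ref{basic}) gives
\[\rho(\chi)=z'/z,\]
where $z,z'\in\Z[\zeta_{M_0}]$ are nonzero sums of at most $\Lambda=2^\omega M_0N/M$ roots of unity. Their norms show that the mean of $|v_p(\rho(\chi^j))|$ over $j\in(\Z/M\Z)^*$ is at most $2\log_p\Lambda$.

This mean is at least the absolute value of the coefficient in (\ref{stick}) of a character $\xi$ of conductor $c$. We have $f/\phi(M)\gg N/M$. The nonzero factors $|1-\xi(\ell)|$ are bounded below, since $\xi$ has order at most $\iota$. Siegel's bound $|L(1,\xi)|\gg c^{-1/4}$ (see \cite[Ch.~11]{mv}) now gives
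\[c^{1/4}\,(N/M)\log p\ll\log(cN/M).\]
So $c$, $N/M$ and $p$ are bounded. Hence $z$ and $z'$ lie in a finite set, and $p^\delta=|z'/z|^2$ is bounded. Finally, for pure $\chi$ the number $\rho(\chi)^2/p^\delta$ is a $W$th root of unity.
\eproof

It remains to bound $E$. Let $\ell$ be a prime dividing $N$, and write $G=G_\ell\times G'$, where $G_\ell$ is the Sylow $\ell$-subgroup. By (G2), two active characters that agree on $G'$ have congruent values of $\rho$ modulo the primes above $\ell$. If $\ell$ is large enough, Lemma~\ref{ratios} shows that these values are equal. Then $X$ is balanced on $G'$ by Lemma~\ref{blocks}(b), and $\ell\nmid E$.

Now let $\ell$ be bounded, and let $j$ be a sufficiently large constant. We show that the $\ell$-part of $E$ is at most $\ell^{2j}$. We may assume that $|G_\ell|>\ell^{2j}$. Let $B_0\le G_\ell$ have order $\ell^{2j}$. By Lemma~\ref{blocks}(b), it suffices to show that $g(\chi)=g(\chi')$ for active $\chi,\chi'$ that agree on $B_0G'$.

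Suppose that their restriction to $B_0$ has order at least $\ell^j$. Then $\chi'=\chi^i$ with $i\equiv1\pmod{\ell^j|G'|}$. The conductor of $L$ divides $\ell^j|G'|$, so (G3) gives the equality.

Otherwise both orders divide $N/\ell^j$, and both characters are pure by Lemma~\ref{ratios}. Let $\ell^{j'}=\ell^j/\gcd(\ell^j,\iota)$. Since $\phi(N)=\ell^j\phi(N/\ell^j)$, the ratio of the orders of $p$ modulo $N$ and modulo $N/\ell^j$ is divisible by $\ell^{j'}$. So $\chi$ is the lift of a character $\chi_0$ of $\F_{q_0}^*$, where $q=q_0^{\ell^{j'}}$. By (G4),
\[-g(\chi)/\sqrt q=\big(-g(\chi_0)/\sqrt{q_0}\big)^{\ell^{j'}}.\]
The number in parentheses is a root of unity of degree at most $2\iota(p-1)$, so its order is bounded. For large $j$, the left side therefore has order prime to $\ell$. The same holds for $\chi'$. These two roots of unity are congruent modulo a prime above $\ell$, so they are equal. This completes the proof of Theorem~\ref{finite}.

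\section{Concluding Remarks}

Theorem~\ref{main} answers the question of Feng and Xiang: their two criteria produce no further infinite family. Allowing arbitrary unions, arbitrary $N$ and arbitrary extension degrees in the index $2$ case adds only the families of \cite{fmx} and rows 11 and 12, up to complementation and duality.

Theorem~\ref{qrh} enters only in Lemma~\ref{classno}, where it excludes fields with $100<h<\log_2d$. Without it, the same proof gives the classification except for such fields, and Siegel's bound shows that there are at most finitely many of them.

We have not classified the unions with $(r-s)^2=q$. For these the hyperbola (\ref{conic}) degenerates into two lines, and the argument of Lemma~\ref{blocks}(b) breaks down. For $\iota>2$ we have proved finiteness but have not produced a list. Some restriction on $\iota$ is necessary for finiteness, as the sets $D=\F_p^*$ show.

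\end{document}
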